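\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\epsilon}

\title{Neutrino Mass Ordering at Colliders:\\
Same-Sign Sum Rules in the Minimal Type-III See--saw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Type-III see--saw with minimal lepton flavour violation, the flavour
fractions in triplet decays depend on the neutrino mass ordering. For some
values of the Majorana phase, however, the two orderings predict the same
fractions. We show that this degeneracy is removed by comparing same-sign with
opposite-sign dileptons from $pp\to E^\pm N$. We derive two sum rules for
time-integrated rates which measure the flavour content of the massless
neutrino. Its electron component is $0.68$ for normal and $0.02$ for inverted
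ordering. At leading order the Majorana phase, the size of the Yukawa couplings
and the heavy mass splitting all drop out. If the splitting is bounded in units
of the width, the rates fix the ordering for all Majorana and Dirac phases with
${\cal O}(\eps^{-2})$ events, where $\eps\ll1$ is the ratio of the two Yukawa
couplings. We prove that this scaling is optimal and that the condition on the
splitting cannot be dropped. The results are analytic and do not include
detector effects.
\end{abstract}

\section{Introduction}

Oscillation experiments have measured two neutrino mass splittings, but they do
not reveal the mechanism behind them. If that mechanism involves TeV-scale
states, their decays can be compared with low energy data and can give an
independent determination of the mass ordering. The Type-III
see--saw~\cite{Foot} is well suited to this purpose, since its fermion triplets
are pair produced by gauge interactions however small their Yukawa couplings
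are.

The comparison is sharpest under minimal lepton flavour violation (MLFV). In
its simplest realization~\cite{Gavela} two heavy fermions form a quasi-Dirac
pair, one neutrino is massless, and the light mass matrix fixes the flavour
direction of the couplings. \'Eboli, Gonzalez-Fraile and
Gonzalez-Garcia~\cite{EGG} studied the triplet version at the LHC and found a
mass reach of up to 500~GeV. They also showed that, for light triplets, lepton
number conserving final states separate normal ordering (NO) from inverted
ordering (IO), except for a Majorana phase near $\pi/2$. Run I data later
excluded this model below 300~GeV~\cite{Agostinho}. For a single Majorana
triplet the CMS limit is now 845--1065~GeV, depending on the flavour
composition~\cite{CMS}.

Flavour fractions have since become a standard probe of the minimal
see--saw~\cite{Caputo,DGGK}. They trace an ellipse as the Majorana phase
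varies~\cite{Hajer}, and the regions allowed for the two orderings overlap.
Ref.~\cite{Liu} finds that, even with unlimited statistics, the ordering can be
identified in at most about $90\%$ of the allowed flavour region. More
information is available if the heavy states are long lived~\cite{Wang} or can
be resolved in mass~\cite{DGKW}, but the states considered here decay promptly
and are unresolved.

A second line of work concerns lepton number violation through oscillations of
heavy singlets~\cite{Anamiati,ACF}, including flavour dependent interference
terms~\cite{AR,Hajer} and CP asymmetries~\cite{DMZ}. In the pure linear
see--saw the heavy splitting equals the light one, so same-sign events probe
the ordering~\cite{ACF,Batra,Mandal}. That relation is lost once the Majorana
masses of the general MLFV model are present.

Here we show how to determine the ordering in the general model, including
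where the flavour fractions coincide. Let $\eps$ be the ratio of the lepton
number violating and conserving Yukawa couplings, and let $x$ be the heavy
splitting due to the Majorana masses, in units of the width. Our results, which
to our knowledge are new, are the following.
\begin{itemize}
\item When same-sign events are rare, the combination of rates in
Eq.~\eqref{eq:rule1} is proportional to the flavour content of the massless
neutrino. We bound the error explicitly.
\item For $|x|\gg\eps$ the same quantity is given by Eq.~\eqref{eq:rule2}. This
rule uses a lepton number conserving splitting of the charged triplet states,
which has no counterpart for singlets.
\item For bounded $|x|$ and small $\eps$ the orderings are separated for all
phases, Eq.~\eqref{eq:main}, and ${\cal O}(\eps^{-2})$ events suffice. No
analysis of triplet decays can improve this scaling, and for $|x|\to\infty$ an
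exact degeneracy returns.
\end{itemize}

Section~\ref{sec:model} fixes the model and Sec.~\ref{sec:sig} gives the rates
for coherent triplet pairs. In Sec.~\ref{sec:os} we exhibit the degeneracy of
the opposite-sign signal. The two sum rules are derived in Secs.~\ref{sec:ss}
and~\ref{sec:finite}. Section~\ref{sec:stat} treats the number of events
needed, and Sec.~\ref{sec:conclu} contains our conclusions.

\section{The MLFV Type-III see--saw model}
\label{sec:model}

The model~\cite{Gavela,EGG} contains two right-handed triplets of zero
hypercharge, with
\begin{equation}
-{\cal L}=y\,\overline{L_a}\,\vec\tau\cdot
\big(Y_a\vec\Sigma+\eps Y'_a\vec\Sigma'\big)\tilde\phi
+\Lambda\,\overline{\vec\Sigma^c}\vec\Sigma'
+\frac{\mu'}{2}\overline{\vec\Sigma^c}\vec\Sigma
+\frac{\mu}{2}\overline{\vec\Sigma'^c}\vec\Sigma'+h.c.
\end{equation}
Here $a=e,\mu,\tau$, the vectors $Y$ and $Y'$ have unit norm, and
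$0<\eps\le1$. We take $|\mu|,|\mu'|\ll\eps\Lambda$ and below the experimental
mass resolution. With $v=246$~GeV the light mass matrix is then
\begin{equation}
m_\nu=-\frac{\eps y^2v^2}{2\Lambda}\big(YY'^T+Y'Y^T\big)\;.
\end{equation}

We label the massless, lighter and heavier neutrinos by $(0,l,h)$, which stands
for $(1,2,3)$ in NO and $(3,1,2)$ in IO. Let $U$ be the mixing matrix in the
standard parametrization without Majorana phases. After rephasing the fields
one has~\cite{Gavela}
\begin{equation}
Y_a,\;Y'_a=\sqrt{\frac{1+\rho}{2}}\,U_{ah}\pm
\sqrt{\frac{1-\rho}{2}}\,e^{i\alpha}U_{al}\;,\qquad
\rho=\frac{m_h-m_l}{m_h+m_l}=Y^\dagger Y'\;,
\label{eq:Y}
\end{equation}
and $m_h+m_l=\eps y^2v^2/\Lambda$. The Majorana phase is $\alpha$, and $\mu$
and $\mu'$ are complex in this basis. We define
\begin{equation}
f_a=|Y_a|^2\;,\qquad w_a=\eps\,Y'_a/Y_a\;.
\end{equation}

The cross product of two columns of a unitary matrix is the conjugate of the
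third, up to a phase. Hence $(Y\times Y')_c\propto U^*_{c0}$, and for distinct
flavours $a,b,c$
\begin{equation}
f_af_b\,|w_a-w_b|^2=\eps^2(1-\rho^2)\,|U_{c0}|^2\;.
\label{eq:key}
\end{equation}
The right-hand side does not depend on $\alpha$. Our aim is to measure the
left-hand side up to a flavour independent factor.

Throughout, $\alpha$ and the Dirac phase $\delta$ are arbitrary, and the other
oscillation parameters lie in the $3\sigma$ ranges of Ref.~\cite{NuFIT} (with
Super-Kamiokande data). These ranges give
\begin{equation}
\begin{array}{lll}
{\rm NO:}& |U_{e0}|^2\ge0.639\;,& f_e,f_\mu,f_\tau>2\times10^{-3}\;,\\[2pt]
{\rm IO:}& |U_{e0}|^2\le0.0241\;,& \rho\le0.0085\;.
\end{array}
\label{eq:data}
\end{equation}
The bound on $f_a$ is the triangle inequality applied to Eq.~\eqref{eq:Y}.

\section{Signatures}
\label{sec:sig}

We consider the processes
\begin{equation}
pp\to E^-N\;,\qquad E^-\to\ell_a^-\,Z/h\;,\qquad N\to\ell_b^\mp W^\pm\;,
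\label{eq:proc}
\end{equation}
and their charge conjugates. With hadronic boson decays the final state is
$\ell\ell jjjj$. We assume that all three flavours are tagged, that each lepton
is assigned to its parent through the accompanying boson, and that the rates
are corrected for acceptance.

Write $\Sigma,\Sigma'=(\Sigma_1\pm i\Sigma_2)/\sqrt2$. At zeroth order
$\Sigma_1$ and $\Sigma_2$ are degenerate Majorana triplets, with couplings
\[
\lambda_{a1}=\frac{y(Y_a+\eps Y'_a)}{\sqrt2}\;,\qquad
\lambda_{a2}=\frac{iy(Y_a-\eps Y'_a)}{\sqrt2}\;.
\]
The state $|i\rangle$ decays to a lepton with amplitude proportional to
$\lambda_{ai}$, and to an antilepton with amplitude proportional to
$\lambda^*_{ai}$. Gauge interactions produce the pair in the state
$|11\rangle+|22\rangle$. The spin and kinematic factors do not depend on $i$.

In the basis $|\pm\rangle=(|1\rangle\mp i|2\rangle)/\sqrt2$ the initial state
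is $|+-\rangle+|-+\rangle$, and the decay amplitudes are proportional to the
rows
\begin{equation}
(Y_a,\;\eps Y'_a)\quad\text{for leptons},\qquad
(\eps Y_a'^*,\;Y_a^*)\quad\text{for antileptons}.
\end{equation}
Summing the squares of these rows over $a$ gives the matrices
\begin{equation}
h=\begin{pmatrix}1&\eps\rho\\ \eps\rho&\eps^2\end{pmatrix},\qquad
\bar h=\begin{pmatrix}\eps^2&\eps\rho\\ \eps\rho&1\end{pmatrix}.
\end{equation}

Each member of the pair evolves with a $2\times2$ effective Hamiltonian, as in
neutral meson mixing. We measure it in units of
\begin{equation}
\Gamma=\frac{y^2\Lambda}{16\pi}\;,
\end{equation}
the common width of the triplet states for $\eps\to0$ and
$\Lambda\gg m_{\rm Higgs}$~\cite{dAAS,EGG}. There are three contributions.
\begin{itemize}
\item The Majorana masses contribute the real part of their matrix in the basis
$|1\rangle,|2\rangle$. In the basis $|\pm\rangle$ this is an off-diagonal entry
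$(\mu+\mu'^*)/2$.
\item Mixing with the light leptons shifts the masses. For $E^-$ the squared
mass matrix is $\Lambda^2+y^2v^2h$, so the shift is $y^2v^2h/2\Lambda$. For $N$
the shift is $y^2v^2(h+\bar h)/4\Lambda$.
\item The decays $E^-\to\ell^-Z/h$ and $E^-\to\bar\nu W^-$ give the width
matrix $\Gamma(\gamma_1h+\gamma_2\bar h)$. For $N$ it is
$\Gamma\gamma_0(h+\bar h)$. The $\gamma_k$ are positive phase space factors,
equal to one within a few percent for $\Lambda\ge1$~TeV.
\end{itemize}
Altogether
\begin{equation}
\begin{aligned}
H_E&=\frac12\begin{pmatrix}0&x\\x^*&0\end{pmatrix}
+\Big(\xi-\frac{i\gamma_1}{2}\Big)h-\frac{i\gamma_2}{2}\,\bar h\;,\\
H_N&=\frac12\begin{pmatrix}0&x\\x^*&0\end{pmatrix}
+\frac{\xi-i\gamma_0}{2}\,(h+\bar h)\;,
\end{aligned}
\label{eq:H}
\end{equation}
where
\begin{equation}
x=\frac{\mu+\mu'^*}{\Gamma}\;,\qquad
\xi=\frac{8\pi v^2}{\Lambda^2}\simeq1.52\Big(\frac{1~{\rm TeV}}{\Lambda}\Big)^2 .
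\end{equation}
We write $\bar\gamma=(\gamma_1+\gamma_2)/2$. The parameter $\xi$ is the
splitting of the two charged states in the lepton number conserving limit, in
units of $\Gamma$. It does not depend on $y$.

As a check, for $x=0$ the neutral splitting is $2\xi\eps\rho\,\Gamma=m_h-m_l$,
the known linear see--saw result~\cite{ACF}. Dispersive loop corrections that
respect $SU(2)$ add a real multiple of $h+\bar h$ to both Hamiltonians. This
only redefines $x$ and the common mass.

The pair wave function at proper times $t_1,t_2$ is the matrix
\begin{equation}
\Psi(t_1,t_2)=e^{-iH_Et_1}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\big(e^{-iH_Nt_2}\big)^T .
\end{equation}
Let $\langle F,G\rangle=\int_0^\infty dt_1dt_2\,F^*G$, with norm $\|\cdot\|$.
Up to a common factor, the same-sign and opposite-sign rates in
Eq.~\eqref{eq:proc} are
\begin{equation}
\begin{aligned}
S_{ab}&=\big\|(Y_a,\eps Y'_a)\,\Psi\,(Y_b,\eps Y'_b)^T\big\|^2\;,\\
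O_{ab}&=\big\|(Y_a,\eps Y'_a)\,\Psi\,(\eps Y_b'^*,Y_b^*)^T\big\|^2\;.
\end{aligned}
\label{eq:rates}
\end{equation}
By Parseval's theorem these equal the resonant cross sections integrated over
the two invariant masses. For $E^+$ the roles of $h$ and $\bar h$ are
exchanged. Relabelling $+\leftrightarrow-$ shows that the rates $\bar S_{ab}$
and $\bar O_{ab}$ for $E^+N$ follow from $(Y,Y',x)\to(Y^*,Y'^*,x^*)$.

All statements below refer to Eq.~\eqref{eq:rates}, which holds to all orders
in $\eps$ and $x$. It neglects amplitudes of order $y^2$ and
$\mu^{(\prime)}/\Lambda$. Since $y^2\sim10^{-12}/\eps$ at $\Lambda=1$~TeV, the
former are small compared with $\eps$ for $\eps\gg10^{-6}$. It also neglects
the decay $E\to N\pi$, whose width is a few $\mu$eV~\cite{FHS}. For comparison,
$\Gamma=(m_h+m_l)/(2\xi\eps)$ is about $0.2$~eV for NO, $\Lambda=1$~TeV and
$\eps=0.1$.

\section{Process $pp\to\ell^\pm\ell^\mp jjjj$}
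\label{sec:os}

For $\eps\to0$ the phases of $Y_a$ can be absorbed into the lepton fields. All
collider rates then depend on the neutrino parameters only through
\begin{equation}
f_a=\frac{1+\rho}{2}|U_{ah}|^2+\frac{1-\rho}{2}|U_{al}|^2
+\sqrt{1-\rho^2}\;\re\big(e^{i\alpha}U_{al}U^*_{ah}\big)\;.
\end{equation}
These are the ellipses of Ref.~\cite{Hajer}. We shall need an explicit point
where the two of them cross.

Take $\theta_{23}=\pi/4$ and $\delta=3\pi/2$, which are allowed in both
orderings. Then $|U_{\mu i}|=|U_{\tau i}|$, and with $\psi$ equal to
$\pm\alpha$ plus a constant,
\begin{equation}
\begin{aligned}
f_e&=\bar f_e+\sqrt{1-\rho^2}\,|U_{el}U_{eh}|\cos\psi\;,\\
f_\mu-f_\tau&=\sqrt{1-\rho^2}\,\frac{2|J|}{|U_{el}U_{eh}|}\sin\psi\;,
\end{aligned}
\end{equation}
where $\bar f_e$ is the average over $\alpha$ and $J$ is the Jarlskog
invariant. For $s_{12}^2=0.308$, $s_{13}^2=0.0222$ and
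$\Delta m^2_{21}/|\Delta m^2_{3\ell}|=0.030$ this reads
\begin{equation}
\begin{array}{lll}
{\rm NO:}& f_e=0.063+0.058\cos\psi\;,& f_\mu-f_\tau=0.583\sin\psi\;,\\[2pt]
{\rm IO:}& f_e=0.487+0.451\cos\psi\;,& f_\mu-f_\tau=0.149\sin\psi\;.
\end{array}
\end{equation}

On each ellipse $(f_\mu-f_\tau)^2$ is a quadratic function of $f_e$. The NO
expression minus the IO one is positive at $f_e=0.036$ and negative at
$f_e=0.121$, the ends of the common range. It therefore has exactly one simple
root in between, and the ellipses cross transversally at two points,
\begin{equation}
(f_e,f_\mu,f_\tau)\simeq(0.12,\,0.48,\,0.40)\quad\text{and}\quad
(0.12,\,0.40,\,0.48)\;.
\label{eq:blind}
\end{equation}
In NO they lie at $\alpha\simeq\pi/2\pm0.15$. Transverse crossings persist under
small changes of the oscillation parameters. Thus the lepton number conserving
signal leaves a degeneracy even if those parameters are known exactly.

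\section{Process $pp\to\ell^\pm\ell^\pm jjjj$}
\label{sec:ss}

For small $\eps$ and $x$ the same-sign amplitude is approximately
\[
Y_aY_b\,(\Psi_{++}+w_a\Psi_{-+}+w_b\Psi_{+-})\;.
\]
The first term comes from oscillations and contains the unknown $x$. After
division by $Y_aY_b$ it is flavour independent, so a second difference in
flavour removes it. We therefore define, for $(a,b,c)$ a cyclic permutation of
$(e,\mu,\tau)$,
\begin{equation}
R_{ab}=\frac{S_{ab}}{O_{ab}-S_{ab}}\;,\qquad
Q_c=(O_{ab}-S_{ab})\,(R_{aa}+R_{bb}-R_{ab}-R_{ba})\;.
\label{eq:Q}
\end{equation}

This combination can be evaluated exactly. Rescale $\Psi$ so that
$\|\Psi_{+-}\|=1$, and let
\[
p(w)=\Psi_{++}+w\Psi_{-+}\;,\qquad q(w)=\Psi_{+-}+w\Psi_{--}\;,\qquad
n(w)=\|q\|^2-\|p\|^2\;.
\]
With $p$ and $q$ taken at $w_a$, Eq.~\eqref{eq:rates} becomes
$S_{ab}=f_af_b\|p+w_bq\|^2$ and $O_{ab}=f_af_b\|w_b^*p+q\|^2$. The two cross
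terms are equal, so
\begin{equation}
O_{ab}-S_{ab}=f_af_b\,(1-|w_b|^2)\,n(w_a)\;.
\label{eq:OS}
\end{equation}
In terms of the functions
\[
r=\frac{\|p\|^2}{n}\;,\qquad g=\frac{\langle q,p\rangle}{n}\;,\qquad
r_0=\frac{|w|^2}{1-|w|^2}\;,\qquad g_0=\frac{w}{1-|w|^2}\;,
\]
we find
\[
R_{ab}=r(w_a)+r_0(w_b)+2r(w_a)r_0(w_b)+2\,\re\big[g(w_a)^*g_0(w_b)\big]\;.
\]
Denoting by $\Delta$ the value at $w_a$ minus the value at $w_b$, it follows
that
\begin{equation}
R_{aa}+R_{bb}-R_{ab}-R_{ba}=2\,\Delta r\,\Delta r_0
+2\,\re(\Delta g^*\Delta g_0)\;.
\label{eq:exact}
\end{equation}

To bound the right-hand side, set
\begin{equation}
\begin{gathered}
C=\langle\Psi_{+-},\Psi_{-+}\rangle\;,\qquad B=\max(1,\|\Psi_{-+}\|)\;,\\
\kappa=\max(\|\Psi_{++}\|,\|\Psi_{--}\|)+B\max_a|w_a|\;,
\end{gathered}
\end{equation}
and suppose that $\kappa\le1/5$. Notice that $|C|\le B$. On the disc
$|w|\le\max_a|w_a|$ we have $\|p\|\le\kappa$ and
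$\|q-\Psi_{+-}\|\le\kappa^2/4$. Hence $\|q\|\le1.01$ and
\[
-1.5\kappa^2\le n-1\le0.51\kappa^2\;,\qquad n\ge0.94\;.
\]
Let a prime denote the derivative along a unit direction $u$ in the $w$ plane.
Then $\|p'\|\le B$, $\|q'\|\le\kappa$ and $|n'|\le4.02B\kappa$. The quotient
rule gives
\begin{align*}
|r'|&\le\Big(\frac{2}{0.94}+\frac{0.04\times4.02}{0.94^2}\Big)B\kappa
\le2.4B\kappa\;,\\
|g'-uC|&\le\Big(\frac{1.5}{0.94}+\frac{1.25}{0.94}
+\frac{1.01\times4.02}{0.94^2}\Big)B\kappa^2\le7.6B\kappa^2\;,
\end{align*}
as well as $|r_0'|\le2.2\kappa$ and $|g_0'-u|\le3.3\kappa^2$.

We integrate these bounds along the segment from $w_b$ to $w_a$.
Equation~\eqref{eq:exact} then equals $2|w_a-w_b|^2\,\re C$, up to an error of
at most $2|w_a-w_b|^2\times17.2B\kappa^2$. In Eq.~\eqref{eq:OS} the factor
multiplying $f_af_b$ lies between $1-2.5\kappa^2$ and $1+0.51\kappa^2$. Using
Eq.~\eqref{eq:key} we arrive at
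\begin{equation}
Q_c=2\eps^2(1-\rho^2)\,|U_{c0}|^2\,(\re C+\eta_c)\;,\qquad
|\eta_c|\le21B\kappa^2\;.
\label{eq:bound}
\end{equation}

If the $f_a$ are bounded away from zero, then $\kappa={\cal O}(\eps+|x|)$. For
$\eps,x\to0$ the Hamiltonians are diagonal and
\[
\re C\to\frac{\gamma_1\bar\gamma}{\bar\gamma^2+\xi^2}>0\;.
\]
We thus obtain the first sum rule,
\begin{equation}
\boxed{\;\frac{Q_c}{Q_e+Q_\mu+Q_\tau}
=|U_{c0}|^2\,\big[1+{\cal O}(\eps^2+|x|^2)\big]\;}
\label{eq:rule1}
\end{equation}
Its left-hand side contains only ratios of event counts. At the degenerate
points~\eqref{eq:blind}, its electron component is $0.68$ for NO and $0.022$
for IO.

The ordering can be read off well away from this limit. Suppose that
$28B\kappa^2\le\re C$, which implies $\kappa\le1/5$. Then
$|\eta_c|\le\frac34\re C$, so $Q_e/(Q_\mu+Q_\tau)$ is within a factor of seven
of $|U_{e0}|^2/(1-|U_{e0}|^2)$. By Eq.~\eqref{eq:data},
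\begin{equation}
\frac{Q_e}{Q_\mu+Q_\tau}>0.25\quad{\rm (NO)}\;,\qquad
\frac{Q_e}{Q_\mu+Q_\tau}<0.18\quad{\rm (IO)}\;,
\label{eq:crit}
\end{equation}
for every $\alpha$ and $\delta$. Notice also that any contribution to $R_{ab}$
which is a function of $a$ plus a function of $b$ cancels in
Eq.~\eqref{eq:Q}. The leading effect of charge misidentification has this form.

Close to the linear see--saw limit $x=0$, a simpler test needs no restriction
on $\eps$. Let $s_e=\sum_bS_{eb}/\sum_{ab}S_{ab}$. Every column of the
same-sign amplitude matrix ${\cal M}_{ab}$ is a combination of $Y$ and $Y'$,
and so is orthogonal to the column $U_{a0}$. In NO this gives
$s_e\le1-|U_{e1}|^2\le0.361$ for all $\eps$ and $x$.

For IO we take $\gamma_k=1$, $\Lambda\ge1$~TeV and $|x|\le0.03\eps$. Dropping
the off-diagonal parts of Eq.~\eqref{eq:H} leaves
${\cal M}^{(0)}=\eps(YY'^T\Psi_{+-}+Y'Y^T\Psi_{-+})$. Without the rescaling of
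$\Psi$, this satisfies
\[
\|{\cal M}^{(0)}\|\ge\frac{\sqrt2\,\eps}{1+\eps^2}\;,\qquad
s_e^{(0)}\ge\frac{(1-\rho)^2(1-|U_{e3}|^2)}{2(1+\rho^2)}>0.479\;.
\]
The dropped parts have norm at most
$V=|x|/2+\eps\rho\sqrt{1+\xi^2}\le0.0306\eps$. All decay rates are at least
$\gamma_-=(1+\eps^2)(1-\rho)$, so by Duhamel's formula each propagator changes
by at most $Vte^{-\gamma_-t/2}$. Since $h\le1+\rho$,
\[
\|{\cal M}-{\cal M}^{(0)}\|\le\frac{\sqrt{12}\,(1+\rho)V}{\gamma_-^2}
\le0.078\,\|{\cal M}^{(0)}\|\;.
\]
The angle $\arcsin\sqrt{s_e}$ therefore moves by less than $4.5^\circ$, and
$s_e>0.40$. In this limit $s_e$ separates the orderings for all $0<\eps\le1$.

\section{Signals at finite mass splitting}
\label{sec:finite}

When $|x|$ is of order one, same-sign events are no longer rare and
Eq.~\eqref{eq:rule1} does not apply. We then use the asymmetries
\begin{equation}
A_a=\frac{\sum_b(O_{ab}-S_{ab})}{\sum_b(O_{ab}+S_{ab})}\;,
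\end{equation}
together with the corresponding $\bar A_a$ for $E^+N$. In this section
$|x|\le X$ for some fixed $X$, and the $f_a$ are bounded away from zero.

The denominator ($s$) and the numerator ($d$) of $A_a$ have the form
\begin{equation}
f_a\,(1,w_a)\,\varrho^{s,d}\,(1,w_a)^\dagger\;,\qquad
\varrho^{s,d}=\int_0^\infty dt\,e^{-iH_Et}\chi^{s,d}e^{iH_E^\dagger t}\;,
\label{eq:rho}
\end{equation}
where the matrices $\chi^{s,d}$ come from the neutral side and do not depend on
$a$. Thus $A_a$ is the value at $w_a$ of a single smooth function. To obtain
$A_a-A_b$ at first order it is enough to know $\varrho^{s,d}$ at $\eps=0$.

Let $\hat x=x/|x|$ and $\vartheta=|x|t_2/2$. At $\eps=0$, a neutral decay at
time $t_2$ leaves the charged side in the initial state
$(-i\hat x\sin\vartheta,\cos\vartheta)$ for same-sign events, and
$(\cos\vartheta,-i\hat x^*\sin\vartheta)$ for opposite-sign events. Integrating
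with the weight $e^{-\gamma_0t_2}$ gives
\begin{equation}
\chi^s=\frac{1}{\gamma_0}\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\chi^d=\frac{1}{\gamma_0^2+|x|^2}
\begin{pmatrix}\gamma_0&ix\\-ix^*&-\gamma_0\end{pmatrix}.
\end{equation}
In both cases $\chi_{+-}=ixk$ with $k$ real.

Equation~\eqref{eq:rho} implies $i(H_E\varrho-\varrho H_E^\dagger)=\chi$. In
components this is
\begin{gather*}
\gamma_1\varrho_{++}+\im(x^*\varrho_{+-})=\chi_{++}\;,\qquad
\gamma_2\varrho_{--}-\im(x^*\varrho_{+-})=\chi_{--}\;,\\
(\bar\gamma+i\xi)\varrho_{+-}-\tfrac{i}{2}x\,(\varrho_{++}-\varrho_{--})=ixk\;.
\end{gather*}
With $\lambda=\bar\gamma|x|^2/(\bar\gamma^2+\xi^2)$ and
$Z=1+\lambda\bar\gamma/(\gamma_1\gamma_2)$, the solution is
\begin{equation}
\varrho_{+-}=\frac{ix\,\sigma}{\bar\gamma+i\xi}\;,\qquad
\varrho_{++}=\frac{\chi_{++}-\lambda\sigma}{\gamma_1}\;,\qquad
Z\sigma=k+\frac{\chi_{++}}{2\gamma_1}-\frac{\chi_{--}}{2\gamma_2}\;.
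\end{equation}

At zeroth order the asymmetry is $\varrho^d_{++}/\varrho^s_{++}$. For
$\gamma_k=1$ it equals
\begin{equation}
A^{(0)}=\frac{1+\xi^2-|x|^2}{(1+|x|^2)(1+\xi^2+|x|^2)}\;.
\end{equation}
For $\xi=0$ this is the familiar result for a $C$-even meson pair~\cite{Xing}.
It shows that the suppression of lepton number violation assumed in
Ref.~\cite{EGG} requires $|\mu+\mu'^*|\ll\Gamma$, and not just
$|\mu|,|\mu'|\ll\Lambda$. The same is known for singlets~\cite{Anamiati}.

The term in $A_a$ linear in $w_a$ is
\[
2\,\re\Big[\frac{ix\,w_a^*}{\bar\gamma+i\xi}\Big]\,
\frac{\sigma^d\varrho^s_{++}-\sigma^s\varrho^d_{++}}{(\varrho^s_{++})^2}\;.
\]
The solution above gives
\[
\sigma^d\varrho^s_{++}-\sigma^s\varrho^d_{++}
=\frac{\sigma^d\chi^s_{++}-\sigma^s\chi^d_{++}}{\gamma_1}
=\frac{\gamma_0^{-1}+\gamma_2^{-1}}{\gamma_1Z\,(\gamma_0^2+|x|^2)}>0\;.
\]
Let $\zeta=x(w_a-w_b)^*$, which goes to $\zeta^*$ under charge conjugation.
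Then, uniformly for $|x|\le X$,
\begin{equation}
\begin{aligned}
\Delta A\equiv A_a-A_b&=K\,(\xi\,\re\zeta-\bar\gamma\,\im\zeta)
+{\cal O}(\eps|w_a-w_b|)\;,\\
\Delta\bar A\equiv\bar A_a-\bar A_b&=K\,(\xi\,\re\zeta+\bar\gamma\,\im\zeta)
+{\cal O}(\eps|w_a-w_b|)\;.
\end{aligned}
\label{eq:dA}
\end{equation}
Here $K$ is a positive continuous function of $|x|$, the same for all flavours.
For $\gamma_k=1$ it is $K=4/[(1+|x|^2)(1+\xi^2+|x|^2)]$.

The CP-odd combination of Eq.~\eqref{eq:dA} measures $\im\zeta$. Because
$\xi\ne0$, the CP-even combination measures $\re\zeta$ with the same
coefficient $K$. Let $\hat f_a=f_a+{\cal O}(\eps)$ be the observed flavour
fractions in $E^-$ decays, and define
\begin{equation}
\tilde Q_c=\hat f_a\hat f_b\left[\frac{(\Delta A+\Delta\bar A)^2}{\xi^2}
+\frac{(\Delta A-\Delta\bar A)^2}{\bar\gamma^2}\right].
\end{equation}
By Eq.~\eqref{eq:key}, for $\eps\ll|x|$ its leading term is
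$4K^2|x|^2\eps^2(1-\rho^2)|U_{c0}|^2$. This yields the second sum rule,
\begin{equation}
\boxed{\;\frac{\tilde Q_c}{\tilde Q_e+\tilde Q_\mu+\tilde Q_\tau}
=|U_{c0}|^2\,\big[1+{\cal O}(\eps/|x|)\big]\;}
\label{eq:rule2}
\end{equation}
Neither the modulus nor the phase of $x$ has to be known. The only theoretical
input is $\xi/\bar\gamma$, which is fixed by the triplet mass.

\section{Statistical sensitivity}
\label{sec:stat}

We now combine the two rules. Let $P$ be the list of the 18 rates
$(S_{ab},O_{ab})$ normalized to unit sum, followed by the 18 barred rates
normalized in the same way. We compare two predictions through the Hellinger
distance,
\[
d^2(P,P')=\sum_i\big(\sqrt{P_i}-\sqrt{P'_i}\big)^2\;.
\]
Fix $\Lambda$ and $X$. We claim that there are constants $\eps_0,c>0$ such that
\begin{equation}
d(P,P')\ge c\,\max(\eps,\eps')
\label{eq:main}
\end{equation}
for any two parameter points of opposite ordering with $\eps,\eps'\le\eps_0$
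and $|x|,|x'|\le X$. The two points may have different phases and different
oscillation parameters.

To prove this we may assume that $\eps'\le\eps$ and $d\le\eps$. The observed
flavour fractions of the two points then agree up to ${\cal O}(\eps)$. One of
the points has NO, so by Eq.~\eqref{eq:data} both have all $f_a>10^{-3}$ once
$\eps_0$ is small. The error terms in the two sum rules are therefore uniform.

Let $F$ be the total same-sign fraction for $E^-N$. It satisfies
$\sqrt F=\sqrt{F_0(x)}+{\cal O}(\eps)$, where $F_0$ is its value at $\eps=0$.
The amplitude $\Psi_{++}$ is nonzero for $x\neq0$ and has a nonzero term linear
in $x$. Hence $\sqrt{F_0(x)}/|x|$ lies between two positive constants for
$|x|\le X$. Moreover, $d\le\eps$ implies
$\sqrt{F_0(x')}=\sqrt{F_0(x)}+{\cal O}(\eps)$. We choose a large constant $L$,
then take $\eps_0$ small, and distinguish two cases.
\begin{itemize}
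\item[(i)] $|x|>L\eps$. Then $|x'|$ is comparable to $|x|$, and both points
obey Eq.~\eqref{eq:rule2} with relative error ${\cal O}(1/L)$. The vector with
components $\tilde Q_e^{1/2}$ and $(\tilde Q_\mu+\tilde Q_\tau)^{1/2}$ has
length of order $\eps|x|$ at the first point. By Eq.~\eqref{eq:data} its
directions at the two points differ by at least a fixed angle. The two vectors
thus differ by at least a constant times $\eps|x|$.

On the other hand, the same-sign entries of $P$ and $P'$ are
${\cal O}(|x|^2)$. Each asymmetry therefore changes by ${\cal O}(|x|d)$ between
the two points, and so does the vector. It follows that $d\ge c\eps$.

\item[(ii)] $|x|\le L\eps$. Then $|x'|={\cal O}(\eps)$ as well, and both points
obey Eq.~\eqref{eq:crit}. The vector $(Q_e,Q_\mu+Q_\tau)$ has length of order
$\eps^2$ at the first point, and its two directions again differ by at least a
fixed angle. The same-sign entries are now ${\cal O}(\eps^2)$, so the vector
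changes by ${\cal O}(\eps d)$. Again $d\ge c\eps$.
\end{itemize}
This proves Eq.~\eqref{eq:main}.

Suppose now that ${\cal N}$ signal events of each charge are observed, with
frequencies $\hat P$. We select the ordering whose predictions in the above
domain come closest to $\hat P$. By Eq.~\eqref{eq:main} the choice is correct
whenever $d(\hat P,P)<c\eps/2$. The mean of $d^2(\hat P,P)$ is at most that of
$\sum_i(\hat P_i-P_i)^2/P_i$, which is at most $34/{\cal N}$. Markov's
inequality then gives
\begin{equation}
{\rm Prob}(\text{wrong ordering})\le\frac{136}{c^2\eps^2{\cal N}}\;,
\label{eq:prob}
\end{equation}
uniformly in $\alpha$ and $\delta$.

The power of $\eps$ cannot be improved. Take the two orderings at one of the
crossings~\eqref{eq:blind}, with the same $y$ and $x$, so that their values of
$\eps$ are comparable. After rephasing the leptons the vectors $Y$ coincide,
and the Hamiltonians and decay rows differ by ${\cal O}(\eps)$. By Duhamel's
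formula the amplitudes of all pair production and decay channels then differ by
${\cal O}(\eps)$ in norm.

The Hellinger distance per event is thus ${\cal O}(\eps)$, even if the decay
times are measured. Its square is subadditive over independent events, and it
bounds the total variation distance~\cite{Tsybakov}. For any test, the two
error probabilities therefore add up to at least
$1-{\cal O}(\eps\sqrt{\cal N})$.

Finally, the bound on $|x|$ is needed. For $|x|\to\infty$ the eigenstates
become $(1,\pm\hat x^*)/\sqrt2$, and their interference averages to zero in
time-integrated rates. These rates then depend only on the two sets of
fractions
\[
f_a^\pm=\frac{|Y_a\pm zY'_a|^2}{\sum_b|Y_b\pm zY'_b|^2}\;,\qquad
z=\eps\hat x^*\;,
\]
which obey
\begin{equation}
\begin{aligned}
\tfrac12(f_a^++f_a^-)&=f_a+{\cal O}(\eps^2)\;,\\
\tfrac12(f_a^+-f_a^-)&=2f_a\,\re\big[z\,(Y'_a/Y_a-\rho)\big]
+{\cal O}(\eps^3)\;.
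\end{aligned}
\label{eq:dec}
\end{equation}

The linear map of $z$ in the second line is invertible unless the three points
$Y'_a/Y_a$ are collinear. By Eq.~\eqref{eq:key} they form a triangle with sides
proportional to $|U_{c0}|\sqrt{f_c}$. At the first point in
Eq.~\eqref{eq:blind} these sides are $(0.29,0.28,0.25)$ for NO and
$(0.052,0.486,0.440)$ for IO. Neither triangle is degenerate.

Consider then the four real equations $f^\pm_{\rm NO}=f^\pm_{\rm IO}$ in the
unknowns $\alpha_{\rm NO}$, $\alpha_{\rm IO}$ and $z_{\rm NO}$. They hold at the
crossing when $z_{\rm NO}=z_{\rm IO}=0$. By Eq.~\eqref{eq:dec} the Jacobian
there is block diagonal. One block is invertible because the crossing is
transverse, and the other because the NO triangle is not degenerate.

The implicit function theorem gives a solution for every small
$z_{\rm IO}\ne0$. It has $z_{\rm NO}\neq0$, because the IO triangle is not
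degenerate. Hence for $|x|\to\infty$ there are points of opposite ordering with
identical time-integrated rates.

\section{Summary and discussions}
\label{sec:conclu}

We have shown that the degeneracy between the two mass orderings in the MLFV
Type-III see--saw is removed by the flavour dependence of same-sign events.
Equations~\eqref{eq:rule1} and~\eqref{eq:rule2} measure the flavour content of
the massless neutrino from time-integrated counts. They require neither a
lifetime measurement nor the resolution of the two triplets, and they do not
use the value of the Majorana or Dirac phase.

For bounded $|x|$ and small $\eps$ the ordering is thereby fixed at every point
of the allowed flavour region, including the overlap that limits the methods of
Refs.~\cite{EGG,Liu}. If the ordering is first established by oscillation
experiments, each sum rule gives two relations that test whether the observed
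triplets generate the neutrino masses.

The result has definite limits. The number of events needed grows as
$\eps^{-2}$, with $\eps=\Lambda(m_h+m_l)/(y^2v^2)$, so the method is useful only
for small Yukawa couplings. It also fails for splittings far above the width.
Section~\ref{sec:stat} shows that both restrictions are properties of the model
and not of our choice of observables.

The constants in Sec.~\ref{sec:ss} are explicit, but we have not evaluated
$\eps_0$ and $c$ in Eq.~\eqref{eq:main}. We have not included backgrounds,
$\tau$ tagging efficiencies or boson misassignment. Converting
Eq.~\eqref{eq:prob} into a luminosity requires a detector study, and we make no
claim about the mass reach of any collider.

\end{document}
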